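\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\supp}{\operatorname{supp}}
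\newcommand{\out}{\mathrm{out}}
\newcommand{\HD}{\cH_{\fh}^{\mathrm D}}

\title{A sharp spectral condition for Haag--Ruelle scattering theory\\ in quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct wave operators for translation invariant quantum spin systems in clustering ground states. No spectral gap is assumed. The mass shell may be embedded in the continuum, and it need not be regular or pseudo-relativistic in the sense of Bachmann, Dybalski and Naaijkens. The one spectral hypothesis is that, for sufficiently many almost local excitations, the norms of the components at distance $2^{-l}$ from the mass shell are summable in $l$. This is automatic for isolated shells, and the squares of these norms are always summable. We show that the hypothesis is optimal. For every log-convex sequence in $\ell^2\setminus\ell^1$ there is a gapped chain, with a bounded nearest neighbour interaction and an analytic mass shell, in which the norms are dominated by this sequence and the two-particle wave operator does not exist. The single-site space of this chain is infinite dimensional.
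\end{abstract}

\section{Introduction}

Scattering theory describes an interacting system at large times in terms of its stable particles. Its first task is to show that states with a prescribed particle content exist, and for infinite quantum systems this is the purpose of the Haag--Ruelle (HR) construction \cite{Ha58,Ru62}. Bachmann, Dybalski and Naaijkens \cite{BDN} carried the construction over to quantum spin systems, with the Lieb--Robinson bound in place of Einstein causality. Their theorem gives wave operators under three spectral hypotheses: the ground state is gapped, the mass shell is isolated, and the mass shell is either regular or pseudo-relativistic. In this paper we ask which of these are needed. The first and the third can be dropped. The second can be weakened to a summability condition, and an example shows that this condition is optimal.

To describe the results, let $H$ and $p$ be the energy and momentum operators in a translation invariant ground state representation, with ground state vector $\Om$. A particle with dispersion relation $\Si$ corresponds to the kernel $\cH_\fh$ of $K=H-\Si(p)$. An HR creation operator $B_t^*$ is an almost local observable, translated by the time $t$ and summed against a free wave packet. It satisfies
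\[
B_t^*\Om=e^{itK}\phi,\qquad \phi=B_0^*\Om .
\]
If the shell is isolated, one can arrange that $\phi\in\cH_\fh$. In general $\phi$ has components arbitrarily close to the shell, and we measure them by
\begin{equation}\label{delta}
\delta_l(\phi)=\big\|1\big(2^{-l-1}<|K|\le 2^{-l}\big)\phi\big\|,\qquad l=0,1,2,\dots
\end{equation}
One always has $\sum_l\delta_l(\phi)^2<\infty$. We say that $B_t^*$ satisfies the \emph{Dini condition} if
\begin{equation}\label{dini}
\sum_l\delta_l(\phi)<\infty .
\end{equation}

Our first result, Theorem~\ref{main}, is that wave operators exist on the symmetric Fock space over all single-particle states created by such operators. The ground state only has to cluster, with no rate. The gradient of $\Si$ only has to be H\"older continuous, with level sets of measure zero. In particular, \emph{every} isolated mass shell has wave operators. For isolated shells the HR approximants also converge, in every dimension, when the velocity supports overlap.

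One would like to omit \eqref{dini} altogether, so that every stable particle has scattering states. Our second result, Theorem~\ref{counter}, is that this is impossible. Let $(\ve_l)$ be any log-convex sequence in $\ell^2\setminus\ell^1$, for instance $\ve_l=1/(l+1)$. We construct a chain with a bounded nearest neighbour interaction and a gapped product ground state, in which $\delta_l(\phi)=O(\ve_l)$ and there is no wave operator. Its mass shell is analytic, regular and pseudo-relativistic.

The mechanism is the following. One of the two particles carries an internal degree of freedom, which behaves like a Dirac field on a half line attached to it. The single-particle state is a zero mode of this field with a slowly decaying tail. The other particle acts on the field as a receding mirror. The expanding cavity has a zero mode of its own, for a whole interval of velocities of the mirror. Between the times $2^l$ and $2^{l+1}$ an amplitude of order $\ve_l$ passes from the first mode to the second. These amplitudes accumulate in a single mode, so it is their sum that matters, and not the sum of their squares.

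Our framework allows single-site spaces of any dimension, and Theorem~\ref{main} covers all of them. The counterexample uses an infinite dimensional one, whereas the spins in \cite{BDN} are finite dimensional. We do not know whether \eqref{dini} can be omitted for finite spins. The example shows that locality, a gap and clustering cannot suffice to prove this.

We now compare these results with the literature. On the lattice, the later work on asymptotic observables \cite{Dy18,Kr} keeps the spectral hypotheses of \cite{BDN}. The gapless Heisenberg ferromagnet has been treated by methods specific to that model \cite{Hepp,GS}. Embedded particles have been studied mainly in relativistic theories. Herbst \cite{Herbst} introduced a condition which in our notation reads $\delta_l=O(2^{-cl})$, and Dybalski \cite{Dy05} showed that under this condition no lower mass gap is needed. Herdegen \cite{Herdegen}, see also \cite{DH}, weakened it to an integrability condition whose lattice counterpart is $\sum_l(\sum_{j\ge l}\delta_j^2)^{1/2}<\infty$. For $\delta_l\sim l^{-s}$ this requires $s>3/2$, while \eqref{dini} requires $s>1$, and the counterexample covers $1/2<s\le1$. Duell \cite{Duell} replaced the spectral condition by a strengthened Reeh--Schlieder property, which is not available in spin systems. It is suggested in \cite{Dy05} that Herbst's condition is only technical. We know of no earlier example in which the HR construction fails for an embedded particle.

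The existence proof owes much to these papers. Time averages go back to \cite{Herbst,Bu77}, and averages over intervals of length proportional to the time appear in \cite{Herdegen}. Cook's method along a geometric sequence of times is used in \cite{Duell}. The uniform bounds on creation operators are due to Buchholz \cite{Bu90}, and Lemma~\ref{replace} is a quantitative form of an argument of his presented in \cite{Dy05}. What we add is the dyadic estimate leading to \eqref{dini}, and a proof of the Fock structure that uses only the spreading of wave packets.

Section~\ref{framework} fixes the framework, and Section~\ref{aloc} collects the facts we need about almost local observables. Section~\ref{scattering} develops the scattering theory. Section~\ref{examples} contains the examples, and Section~\ref{outlook} some open questions. The computation of the cavity mode is given in Appendix~\ref{appendix}.

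\section{Framework and preliminaries}\label{framework}

\subsection{Quasilocal algebra and interactions}

Let $\Ga=\Z^d$, let $\wh\Ga$ be the dual torus with normalized measure $dp$, and let $Z^r\subset\Ga$ be the ball of radius $r$ about the origin. Each site carries a copy of a separable Hilbert space, of finite or infinite dimension. For finite $\Lambda\subset\Ga$, the algebra $\fA(\Lambda)$ consists of all bounded operators on the tensor product over $\Lambda$. The norm closure of the union of these algebras is $\fA$, and $\tau_x$ denotes the translation by $x$.

We fix an interaction $\Phi(X)=\Phi(X)^*\in\fA(X)$ such that $\Phi(X+x)=\tau_x(\Phi(X))$ and, for some $\lambda>0$,
\[
\sup_{x\in\Ga}e^{\lambda|x|}\sum_{X\ni 0,x}\|\Phi(X)\|<\infty .
\]
For finite spins this is the class considered in \cite{BDN}. We write $\lan x\ran=(1+|x|^2)^{1/2}$, and $O(r^{-\infty})$ means $O(r^{-N})$ for every $N$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

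\subsection{Lieb--Robinson bounds}

Let $\tau_t^\Lambda$ be the dynamics generated by $\sum_{X\subset\Lambda}\Phi(X)$. We use the Lieb--Robinson bound \cite{LR} in the following form. It is contained in \cite[Theorem 2.2]{NOS} and its proof; see \cite[Section 3]{NSY} for single-site spaces of arbitrary dimension.

\begin{theorem}\label{LRB}
As $\Lambda\nearrow\Ga$, the groups $\tau^\Lambda_t$ converge strongly to a strongly continuous group $\tau_t$ of automorphisms of $\fA$. There are $C,\lambda',v>0$ such that, for $A\in\fA(Z^r)$ and $R\ge r$,
\[
\|\tau_t(A)-\tau_t^{Z^R}(A)\|\le C\|A\|\,|Z^r|\,e^{-\lambda'(R-r-v|t|)} .
\]
\end{theorem}

The dynamics commutes with the space translations, and we put $\tau_{(t,x)}=\tau_t\circ\tau_x$.

\subsection{Ground states and clustering}

Let $\omega$ be a translation invariant ground state with GNS triple $(\pi,\cH,\Om)$. We omit $\pi$ from the notation. The space-time translations are implemented by unitaries
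\[
U(t,x)=\int e^{iEt-ipx}\,dP(E,p),\qquad U(t,x)\Om=\Om,\qquad U(t,0)=e^{itH},\quad H\ge0 .
\]
The support of $P$ is denoted by $\Sp U$, and the letter $p$ also stands for the momentum operator. We put $P_E=P([0,E]\times\wh\Ga)$ and $\cH_c=\bigcup_EP_E\cH$.

We call $\omega$ \emph{clustering} if
\begin{equation}\label{cluster}
\lim_{|x|\to\infty}\omega(A\tau_x(B))=\omega(A)\omega(B),\qquad A,B\in\fA .
\end{equation}
Every pure state in our class is clustering, because the weak limit points of $\tau_x(B)$ commute with $\fA$ and hence are scalars. By Lemma~\ref{ac} below, \eqref{cluster} also holds whenever $0$ is a simple eigenvalue of $H$, isolated or not.

\section{Arveson spectrum and almost local observables}\label{aloc}

\subsection{Almost local observables}

An element $A\in\fA$ is \emph{almost local} if there are $A_r\in\fA(Z^r)$ with $\|A-A_r\|=O(r^{-\infty})$. For a Schwartz function $f$ on $\R$ we put $\tau_f(A)=\int f(t)\tau_t(A)\,dt$ and $\wh f(E)=\int e^{iEt}f(t)\,dt$. Part (a) of the next lemma is proved for finite spins in \cite{BDN}.

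\begin{lemma}\label{cone}
Let $A,A',A''$ be almost local.
\begin{enumerate}
\item[(a)] $\tau_{(t,x)}(A)$ and $\tau_f(A)$ are almost local.
\item[(b)] $\|[\tau_{(t,x)}(A),A']\|=O(\lan x\ran^{-\infty})$, uniformly for $|t|\le|x|/(12v)$.
\item[(c)] $\sum_{y,z\in\Ga}\|[[A,\tau_z(A')],\tau_y(A'')]\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{LRB}, $\tau_t(A)$ differs from $\tau_t^{Z^R}(A_{R/2})\in\fA(Z^R)$ by $O(R^{-\infty})$, uniformly for $|t|\le R/(4v)$. Part (a) follows, after splitting the integral at $|t|=R/(4v)$. For (b) take $R=|x|/3$. In (c) the summand is $O(\lan z\ran^{-\infty})$ by (b). For $|y|\ge2|z|$ it is also $O(\lan y\ran^{-\infty})$, by (b) and the Jacobi identity.
\end{proof}

\subsection{Arveson spectrum and creation operators}

Since $\wh\Ga$ is compact, we need only the Arveson spectrum with respect to time. This is the smallest closed set $\Sp_A\subset\R$ such that $\tau_f(A)=0$ whenever $\supp\wh f$ is disjoint from it. One has $\Sp_{A^*}=-\Sp_A$ and $\Sp_{\tau_f(A)}\subset\supp\wh f$. Moreover, $A$ maps the spectral subspace of $H$ for a set $I$ into the one for $\overline{I+\Sp_A}$; see \cite{Arveson} or \cite[Appendix B]{BDN}.

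\begin{definition}
A \emph{creation operator} is an almost local $A$ such that $\Sp_A$ is a compact subset of $(0,\infty)$.
\end{definition}

A creation operator satisfies $A^*\Om=0$. Examples are $A=\tau_f(A_0)$ with $A_0$ local and $\wh f\in C_c^\infty(0,\infty)$. For these $A\Om=\wh f(H)A_0\Om$, so the vectors $A\Om$ are total in $(\ker H)^\perp$.

The following estimate is \cite[Lemma 2.2]{Bu90}, with sums in place of integrals as in \cite[Section 3.3]{BDN}. It is a statement about bounded operators on a Hilbert space.

\begin{theorem}\label{harmonic}
If $\Psi$ is annihilated by all products $\tau_{x_1}(A^*)\cdots\tau_{x_n}(A^*)$, then
\[
\sum_x\|\tau_x(A^*)\Psi\|^2\le(n-1)\|\Psi\|^2\sum_x\|[A,\tau_x(A^*)]\| .
\]
\end{theorem}

\begin{corollary}\label{bound}
Let $A$ be a creation operator. The map $g\mapsto A(g)=\sum_xg(x)\tau_x(A)$ extends from finitely supported $g$ to $g\in\ell^2(\Ga)$, with values in the operators on $\cH_c$, and
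\[
\|A(g)P_E\|+\|A(g)^*P_E\|\le C_E\|g\|_2 .
\]
Both operators map $P_E\cH$ into $P_{E'}\cH$, where $E'=E+\max\Sp_A$.
\end{corollary}

\begin{proof}
Since $A^*$ lowers the energy by a definite amount, Theorem~\ref{harmonic} applies to all $\Psi\in P_E\cH$ with a common $n$. The Cauchy--Schwarz inequality then bounds $A(g)^*P_E$. Finally, $A(g)P_E=P_{E'}A(g)P_E$, so $\|A(g)P_E\|\le\|A(g)^*P_{E'}\|$.
\end{proof}

The next argument is taken from \cite{BF,BDN}.

\begin{lemma}\label{ac}
The momentum distribution of every vector in $(\ker H)^\perp$ is absolutely continuous. In particular, $\omega$ is clustering if $\ker H=\C\Om$.
\end{lemma}

\begin{proof}
For a creation operator $A$, the function $\lan A\Om,U(0,x)A\Om\ran=\omega([A^*,\tau_x(A)])$ is summable in $x$. This proves the first claim on a total set of vectors, and hence in general. The second claim follows from the Riemann--Lebesgue lemma.
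\end{proof}

\section{Scattering theory}\label{scattering}

The \textbf{standing assumptions} of this section are:
\begin{enumerate}
\item The interaction is as in Section~\ref{framework}.
\item The state $\omega$ is a translation invariant, clustering ground state.
\item The set $\fh$ is a mass shell in the sense of Definition~\ref{shell}.
\end{enumerate}
We treat the limit $t\to+\infty$. The limit $t\to-\infty$ is handled in the same way.

\subsection{Single-particle subspace}

\begin{definition}\label{shell}
Let $\Delta\subset\wh\Ga$ be open. Let $\Si:\Delta\to(0,\infty)$ be differentiable, with $\nabla\Si$ locally H\"older continuous of some exponent $\sigma\in(0,1]$. Suppose that every level set of $\nabla\Si$ has Lebesgue measure zero. We call $\fh=\{(\Si(p),p)\mid p\in\Delta\}$ a \emph{mass shell} if the single-particle subspace $\cH_\fh=P(\fh)\cH$ is non-zero. The shell is \emph{isolated} if $\Sp U\setminus\fh$ is closed.
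\end{definition}

In \cite{BDN}, $\Si$ is smooth and its Hessian is non-zero almost everywhere. This implies our condition on the level sets, because the Hessian vanishes at almost every point of a level set. There the shell is also required to be \emph{regular}, meaning $\det D^2\Si\ne0$ almost everywhere, or \emph{pseudo-relativistic}, meaning $(\fh-\fh)\cap\Sp U=\{0\}$. We assume neither.

For $\wh g\in C^1_c(\Delta)$ we define the wave packet and its velocity support by
\[
g_t(x)=\int e^{-i\Si(p)t+ipx}\,\wh g(p)\,dp,\qquad V(g)=\nabla\Si(\supp\wh g),
\]
and we write $g=g_0$. Since $x$ acts as $i\nabla_p$ on Fourier transforms,
\begin{equation}\label{velocity}
\|(x/t-\nabla\Si(p))g_t\|_2=\|xg\|_2/t .
\end{equation}

\begin{lemma}\label{packet}
As $t\to\infty$:
\begin{enumerate}
\item[(a)] $\|1(x/t\notin V)g_t\|_2=O(t^{-\sigma})$ for every neighbourhood $V$ of $V(g)$;
\item[(b)] $\|g_t\|_\infty\to0$.
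\end{enumerate}
\end{lemma}

\begin{proof}
(a) By a partition of unity we may assume that $|\nabla\Si-v_0|<\eta$ on $\supp\wh g$, and that $V$ contains the ball of radius $4\eta$ about $v_0$. Interpolating between $\nabla\Si$ and $v_0$ with a smooth cutoff, we find a $\sigma$-H\"older function $\mathsf v:\wh\Ga\to\R^d$ with $\mathsf v=\nabla\Si$ on $\supp\wh g$ and $|\mathsf v-v_0|\le\eta$ everywhere. Let $\theta\in C_c^\infty(V)$ equal one on the ball of radius $2\eta$ about $v_0$, and put $u=(1-\theta(x/t))g_t$. Then $\|(x/t-v_0)u\|\ge2\eta\|u\|$ and $\|(\mathsf v(p)-v_0)u\|\le\eta\|u\|$. By \eqref{velocity},
\[
\eta\|u\|\le\|(x/t-\mathsf v(p))u\|\le C/t+\|[\mathsf v(p),\theta(x/t)]\|\,\|g\|_2 .
\]
Write $\theta$ as a Fourier integral and use $\|[\mathsf v(p),e^{ikx/t}]\|\le C|k/t|^\sigma$. This gives $\|u\|=O(t^{-\sigma})$.

(b) Given $\eta>0$, use a non-negative partition of unity to split $\wh g$ into finitely many pieces whose velocity supports have diameter at most $\eta$. By (a), the pieces whose velocity supports are at distance at least $\eta$ from $x/t$ contribute $O(t^{-\sigma})$ to $g_t(x)$, uniformly in $x$. The other pieces contribute at most
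\[
\sup_{v_0}\int 1(|\nabla\Si(p)-v_0|\le2\eta)\,|\wh g(p)|\,dp .
\]
This tends to zero with $\eta$, since the image of $|\wh g|\,dp$ under $\nabla\Si$ is a finite measure without atoms.
\end{proof}

\subsection{Haag--Ruelle creation operators}

On $P(\R\times\Delta)\cH$ put $K=H-\Si(p)$, so that $\ker K=\cH_\fh$.

\begin{definition}
Let $A$ be a creation operator and $\wh g\in C_c^1(\Delta)$. The \emph{HR operator} with data $(A,g)$ is
\[
B_t^*=\sum_xg_t(x)\tau_{(t,x)}(A)=e^{itH}A(g_t)e^{-itH},
\]
defined on $\cH_c$. Its adjoint on $\cH_c$ is denoted by $B_t$. With it we associate the vectors
\[
\phi=B_0^*\Om=\wh g(p)A\Om,\qquad\psi=P(\fh)\phi .
\]
We call $B_t^*$ a \emph{Dini operator} if $\phi$ satisfies \eqref{dini}. The closed span of the vectors $\psi$ of all Dini operators is denoted by $\HD$.
\end{definition}

Indices and tildes on $B$ carry over to $A,g,\phi,\psi$. Directly from the definition,
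\begin{equation}\label{onvac}
B_t^*\Om=e^{itK}\phi,\qquad B_t\Om=0 .
\end{equation}
For fixed $s$, the family $t\mapsto B^*_{t+s}$ is again an HR operator, with data $(\tau_s(A),g_s)$ and vector $e^{isK}\phi$. By Corollary~\ref{bound}, products of HR operators and their adjoints are bounded on each $P_E\cH$, uniformly in all the times involved, and they raise the energy by a bounded amount. We use this below without comment.

\begin{lemma}\label{isolated}
If $\fh$ is isolated, then every HR operator is a Dini operator, and $\HD=\cH_\fh$.
\end{lemma}

\begin{proof}
The part of $\fh$ over $\supp\wh g$ is compact, so it has positive distance from $\Sp U\setminus\fh$. Hence $\delta_l(\phi)=0$ for large $l$. The vectors $P(\fh)\wh g(p)A\Om$ are total in $\cH_\fh$, since $\Si>0$.
\end{proof}

The HR operators of \cite{BDN} satisfy $\phi\in\cH_\fh$, so all of them are Dini operators.

\begin{lemma}\label{comm}
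Let $B^*_t$, $\tilde B^*_t$, $B'^*_t$ be HR operators, and let $E\ge0$.
\begin{enumerate}
\item[(a)] If $V(g)\cap V(\tilde g)=\emptyset$ and $q>1$ is close enough to $1$, then $\|[B_t^*,\tilde B_s^*]P_E\|=O(T^{-\sigma})$, uniformly for $t,s\in[T,q^2T]$.
\item[(b)] For arbitrary velocity supports, the commutator $C_t=[\tilde B_t,B_t^*]$ satisfies
\[
\|[C_t,B_t'^*]P_E\|\to0,\qquad C_t\Om\to\lan\tilde\phi,\phi\ran\Om .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose bounded neighbourhoods $V,\tilde V$ of the two velocity supports at a positive distance $2\rho$. By Lemma~\ref{packet}(a) and Corollary~\ref{bound}, we may restrict the sums to $x\in tV$ and $y\in s\tilde V$, with an error $O(T^{-\sigma})$. For $q$ close to $1$, all such pairs satisfy $|x-y|\ge\rho T$ and $|t-s|\le|x-y|/(12v)$. There are $O(T^{2d})$ pairs, and each contributes $O(T^{-\infty})$ by Lemma~\ref{cone}(b).

(b) Put $C^z=[\tilde A^*,\tau_z(A)]$ and $h_{t,z}(x)=\overline{\tilde g_t(x)}\,g_t(x+z)$. Then $\sum_z\|C^z\|<\infty$ and $\|h_{t,z}\|_1\le\|\tilde g\|_2\|g\|_2$. On $\cH_c$ we have
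\[
C_t=\sum_z\sum_xh_{t,z}(x)\,\tau_{(t,x)}(C^z).
\]
Indeed, this is clear for finitely supported wave packets, and both sides are continuous in the $\ell^2$ norms. In the same way,
\[
\|[C_t,B_t'^*]P_E\|\le\|g'_t\|_\infty\|\tilde g\|_2\|g\|_2\sum_{y,z}\|[C^z,\tau_y(A')]\| .
\]
This tends to zero by Lemmas~\ref{cone}(c) and~\ref{packet}(b).

Next, $\lan\Om,C_t\Om\ran=\lan\tilde\phi,\phi\ran$ by \eqref{onvac}. It remains to treat the component of $C_t\Om$ orthogonal to $\Om$. By dominated convergence we may fix $z$. Put $h=h_{t,z}$ and $c(y)=\omega(C^{z*}\tau_y(C^z))-|\omega(C^z)|^2$. For every $R$, the squared norm of the component in question is at most
\[
\sum_{x,y}|h(x)||h(x+y)||c(y)|\le\|h\|_1^2\sup_{|y|>R}|c(y)|+\|h\|_1\|h\|_\infty\sum_{|y|\le R}|c(y)| .
\]
The last term tends to zero as $t\to\infty$, by Lemma~\ref{packet}(b). The first term on the right is small for large $R$, by \eqref{cluster}.
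\end{proof}

Now fix HR operators $B^*_{1,t},\dots,B^*_{n,t}$ with pairwise disjoint velocity supports, and fix $q>1$ so that Lemma~\ref{comm}(a) holds for every pair. An \emph{average at scale $T$} of $B^*_{i,t}$ is an operator $\int B^*_{i,t}\,d\nu(t)$, where $\nu$ is a probability measure on $[T,q^2T]$. The integrand is norm continuous on each $P_E\cH$.

\begin{lemma}\label{replace}
If $X_i$ and $Y_i$ are averages at scale $T\ge1$ of $B^*_{i,t}$, then
\[
\|X_1\cdots X_n\Om-Y_1\cdots Y_n\Om\|\le C\sum_i\|(X_i-Y_i)\Om\|+CT^{-\sigma},
\]
where $C$ depends neither on $T$ nor on the measures.
\end{lemma}

\begin{proof}
The difference is $\sum_iY_1\cdots Y_{i-1}(X_i-Y_i)X_{i+1}\cdots X_n\Om$. Move $X_i-Y_i$ to the right with Lemma~\ref{comm}(a), and bound the remaining factors on $P_E\cH$.
\end{proof}

\subsection{Scattering states and their Fock space structure}

We use the averages
\[
\bar B_{i,T}^*=\frac1{(q-1)T}\int_T^{qT}B^*_{i,t}\,dt .
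\]
By \eqref{onvac},
\[
\bar B^*_{i,T}\Om=h(TK)\phi_i,\qquad h(u)=\frac1{q-1}\int_1^qe^{isu}\,ds,
\]
and this vector tends to $\psi_i$ by the spectral theorem.

\begin{theorem}\label{existence}
For Dini operators $B^*_{1,t},\dots,B^*_{n,t}$ with pairwise disjoint velocity supports, the limit
\begin{equation}\label{out}
\Psi^\out=\lim_{T\to\infty}\bar B^*_{1,T}\cdots\bar B^*_{n,T}\Om
\end{equation}
exists in norm.
\end{theorem}

\begin{proof}
Since $h(u)=1+O(u)$ and $h(u)=O(1/u)$, we have $|h(qu)-h(u)|\le C\min(|u|,|u|^{-1})$. Put $T_k=q^k$. Decomposing $\phi_i$ dyadically in $|K|$ gives
\[
\|(\bar B^*_{i,T_{k+1}}-\bar B^*_{i,T_k})\Om\|\le C\sum_{l\ge0}\min(q^k2^{-l},q^{-k}2^l)\,\delta_l(\phi_i)+Cq^{-k}\|\phi_i\| .
\]
The sum of the minimum over $k$ is bounded uniformly in $l$. By \eqref{dini}, the left side is therefore summable in $k$. Both operators on the left are averages at scale $T_k$, so Lemma~\ref{replace} shows that the vectors in \eqref{out} converge along $(T_k)$. For $T\in[T_k,T_{k+1}]$, apply the lemma to $\bar B^*_{i,T}$ and $\bar B^*_{i,T_k}$, and use $\bar B^*_{i,T}\Om\to\psi_i$.
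\end{proof}

Let $\cF(\cL)\subset\cF(\cH)$ be the symmetric Fock space over a closed subspace $\cL\subset\cH$. We write $\phi_1\vee\dots\vee\phi_n$ for the vector obtained from the Fock vacuum with the Fock creation operators of $\phi_1,\dots,\phi_n$.

\begin{theorem}\label{fock}
\begin{enumerate}
\item[(a)] For arbitrary HR operators and $m,n\ge0$,
\[
\lim_{t\to\infty}\lan\tilde B^*_{1,t}\cdots\tilde B^*_{m,t}\Om,B^*_{1,t}\cdots B^*_{n,t}\Om\ran=\lan\tilde\phi_1\vee\dots\vee\tilde\phi_m,\phi_1\vee\dots\vee\phi_n\ran .
\]
\item[(b)] Suppose that the $B^*_{i,t}$ have pairwise disjoint velocity supports and that the limit \eqref{out} exists. Then, for arbitrary HR operators $\tilde B^*_{j,t}$,
\[
\lim_{t\to\infty}\lan\tilde B^*_{1,t}\cdots\tilde B^*_{m,t}\Om,\Psi^\out\ran=\lan\tilde\phi_1\vee\dots\vee\tilde\phi_m,\psi_1\vee\dots\vee\psi_n\ran .
\]
Two such limits satisfy $\lan\tilde\Psi^\out,\Psi^\out\ran=\lan\tilde\psi_1\vee\dots\vee\tilde\psi_m,\psi_1\vee\dots\vee\psi_n\ran$.
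\end{enumerate}
\end{theorem}

\begin{proof}
(a) Commute $\tilde B_{1,t}$ to the right until it annihilates $\Om$. Then move each resulting commutator to the right as well. Lemma~\ref{comm}(b) gives
\[
\tilde B_{1,t}B^*_{1,t}\cdots B^*_{n,t}\Om=\sum_k\lan\tilde\phi_1,\phi_k\ran\prod_{j\ne k}B^*_{j,t}\,\Om+o(1)
\]
in norm, with the factors in their original order. The Fock annihilation operator obeys the same rule exactly, so the claim follows by induction on $m$.

(b) For $L>0$ put
\[
X^L_{i,t}=\frac1L\int_0^LB^*_{i,t+s}\,ds,\qquad\phi_i^L=\frac1L\int_0^Le^{isK}\phi_i\,ds .
\]
Then $\|X^L_{i,t}\Om-\psi_i\|=\|\phi^L_i-\psi_i\|$, which tends to zero as $L\to\infty$. For fixed $L$ and large $t$, the operator $X^L_{i,t}$ is an average at scale $t$. Lemma~\ref{replace} therefore gives
\begin{equation}\label{approx}
\lim_{L\to\infty}\limsup_{t\to\infty}\|\Psi^\out-X^L_{1,t}\cdots X^L_{n,t}\Om\|=0 .
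\end{equation}
Apply (a) to the HR operators $t\mapsto B^*_{i,t+s_i}$ and integrate over the $s_i$, using dominated convergence. This shows that (a) holds with $X^L_{i,t}$ and $\phi_i^L$ in place of $B^*_{i,t}$ and $\phi_i$, in either or both arguments of the scalar product. Now let $L\to\infty$ and use \eqref{approx}.
\end{proof}

\subsection{Wave operators and the $S$-matrix}

We characterize the wave operators by an asymptotic condition of LSZ type, which refers neither to \eqref{dini} nor to a method of averaging.

\begin{definition}\label{wave}
Let $\cL\subset\cH_\fh$ be a closed subspace. An \emph{outgoing wave operator on $\cL$} is an isometry $W^\out:\cF(\cL)\to\cH$ such that
\begin{equation}\label{LSZ}
\lim_{t\to\infty}\lan B^*_{1,t}\cdots B^*_{n,t}\Om,W^\out F\ran=\lan\phi_1\vee\dots\vee\phi_n,F\ran
\end{equation}
for all $F\in\cF(\cL)$, all $n\ge0$ and all HR operators $B^*_{i,t}$. An incoming wave operator $W^{\mathrm{in}}$ is defined with $t\to-\infty$, and the $S$-matrix is $(W^\out)^*W^{\mathrm{in}}$.
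\end{definition}

\begin{theorem}\label{main}
Under the standing assumptions, the wave operators on $\HD$ exist and are unique. They intertwine $U$ with its second quantization. For any HR operators with $\psi_i\in\HD$,
\begin{equation}\label{exact}
\lim_{t\to\infty}\|B^*_{1,t}\cdots B^*_{n,t}\Om-W^\out(\psi_1\vee\dots\vee\psi_n)\|=\|\phi_1\vee\dots\vee\phi_n-\psi_1\vee\dots\vee\psi_n\| .
\end{equation}
In particular, every isolated mass shell has wave operators on the whole of $\cH_\fh$.
\end{theorem}

\begin{proof}
Call $\psi_1\vee\dots\vee\psi_n$ \emph{admissible} if it comes from Dini operators with pairwise disjoint velocity supports. By Theorems~\ref{existence} and~\ref{fock}(b), the assignment $\psi_1\vee\dots\vee\psi_n\mapsto\Psi^\out$ extends to an isometry $W^\out$ on the closed span of the admissible vectors. It satisfies \eqref{LSZ} there, since the vectors $B^*_{1,t}\cdots B^*_{n,t}\Om$ are bounded in $t$.

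We show that this span is $\cF(\HD)$. Let $\psi_1,\dots,\psi_n$ come from arbitrary Dini operators. Choose a finite, smooth, non-negative partition of unity $(\chi_a)$ on $\bigcup_i\supp\wh g_i$, with supports in $\Delta$, such that each set $\nabla\Si(\supp\chi_a)$ has diameter at most $\eta$. Replacing $\wh g_i$ by $\chi_a\wh g_i$ preserves \eqref{dini}. Expand
\[
\psi_1\otimes\dots\otimes\psi_n=\sum_{a_1,\dots,a_n}\chi_{a_1}(p)\psi_1\otimes\dots\otimes\chi_{a_n}(p)\psi_n .
\]
The terms in which the sets $\nabla\Si(\supp\chi_{a_i})$ are pairwise disjoint become admissible after symmetrization. The squared norm of the sum of all other terms is at most the measure of the set
\[
\Big\{\min_{i\ne j}|\nabla\Si(p_i)-\nabla\Si(p_j)|\le2\eta\Big\}
\]
under the product of the momentum distributions of the $\psi_i$. These distributions are absolutely continuous by Lemma~\ref{ac}, and the level sets of $\nabla\Si$ are null. So this measure tends to zero with $\eta$, as required.

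Let $W'$ be another outgoing wave operator on $\HD$, and let $F'$ be admissible. Approximate $W^\out F'$ as in \eqref{approx} and use \eqref{LSZ} for $W'$. This gives $\lan W^\out F',W'F\ran=\lan F',F\ran$ for all $F$. Thus $(W^\out)^*W'=1$, and since both maps are isometries they coincide.

Conjugation by $U(s,y)$ replaces the data $(A,g)$ by $(\tau_{(s,y)}(A),g)$, and $\phi$ by $U(s,y)\phi$. It does not change $\delta_l(\phi)$. Hence $\HD$ is invariant, and the intertwining relation follows from \eqref{out}. To obtain \eqref{exact}, expand the square and use Theorem~\ref{fock}(a) and \eqref{LSZ}. The last assertion follows from Lemma~\ref{isolated}.
\end{proof}

\begin{remark}
If all $\phi_i$ lie in $\cH_\fh$, the right side of \eqref{exact} is zero. The usual HR approximants then converge with no averaging and no restriction on the velocities. In particular, $W^\out$ agrees with the wave operator of \cite{BDN} in the situation considered there.
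\end{remark}

\section{Examples}\label{examples}

\subsection{Gapless models}

Consider the spin-$\frac12$ Heisenberg ferromagnet, with interaction $\frac14-\vec S_x\cdot\vec S_y$ on each edge, in its fully polarized ground state. This state is pure and gapless. The magnon has dispersion relation $\Si(p)=\sum_j(1-\cos p_j)$ on $\Delta=\wh\Ga\setminus\{0\}$, and its shell meets the two-magnon continuum. For $A=\tau_f(S_0^-)$ we have $\phi\in\cH_\fh$, so $\HD$ contains all one-magnon states. Theorem~\ref{main} thus recovers the multi-magnon scattering states of \cite{Hepp} by a model independent argument.

More generally, suppose that the ground state is a pure product state and that the interaction conserves the number of excited sites. If $\fh$ is isolated within the spectrum of one sector of this number, then the part of $\cH_\fh$ in that sector is contained in $\HD$. To see this, repeat the proof of Lemma~\ref{isolated} with operators that create the given number of excitations. The other sectors may cover $\fh$ completely.

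\subsection{A chain without wave operators}

A positive sequence $(\ve_l)_{l\ge0}$ is \emph{log-convex} if $\ve_l^2\le\ve_{l-1}\ve_{l+1}$ for all $l\ge1$.

\begin{theorem}\label{counter}
Let $(\ve_l)$ be log-convex, with $\sum_l\ve_l^2<\infty$ and $\sum_l\ve_l=\infty$. There is a translation invariant chain, with an infinite dimensional single-site space, a bounded nearest neighbour interaction and a pure product ground state, such that:
\begin{enumerate}
\item[(a)] $0$ is a simple, isolated eigenvalue of $H$.
\item[(b)] For some $E_0$, the graph $\fh$ of $\Si(p)=E_0-2\cos p$ is a regular and pseudo-relativistic mass shell.
\item[(c)] The vectors $\psi$ of the HR operators with $\delta_l(\phi)=O(\ve_l)$ are total in $\cH_\fh$.
\item[(d)] There is no outgoing wave operator on $\cH_\fh$. Moreover, the limit \eqref{out} fails to exist for two of the operators in (c) with disjoint velocity supports.
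\end{enumerate}
\end{theorem}

Together with Theorem~\ref{main}, this determines the threshold.

\begin{corollary}
Let $(\ve_l)\in\ell^2$ be log-convex. Property (c) implies the existence of wave operators on $\cH_\fh$, for all systems satisfying the standing assumptions, if and only if $(\ve_l)\in\ell^1$.
\end{corollary}

We first construct the model and state the key lemma, and then prove the theorem.

\paragraph{The internal space.}
Put $\kappa_l=\log_2(\ve_l/\ve_{l+1})$. This sequence is non-increasing by log-convexity, and its limit is zero because $(\ve_l)\in\ell^2\setminus\ell^1$. Let $\kappa(\cdot)$ be its piecewise linear interpolation. For $n\ge1$ define
\[
k_n=\tfrac12+\kappa(\log_2n),\qquad m_n=k_n/n,\qquad M_n=n^{-2/3},
\]
and put $m_0=M_0=0$. Then $\frac12\le k_n\le C$ and $0\le k_n-k_{n+1}\le C/n$. Write $\ve(t)=\ve_l$ for $2^l\le t<2^{l+1}$.

We have $\sum_{2^l\le j<2^{l+1}}1/j=\log2+O(2^{-l})$ and $\sum_l(\kappa_l-\kappa_{l+1})<\infty$. Summing over dyadic blocks therefore gives
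\begin{equation}\label{zeromode}
\vp_n:=\exp\Big(-\sum_{j<n}m_j\Big)\asymp n^{-1/2}\ve(n),\qquad n\ge1 .
\end{equation}
Also $\vp_0=1$. In particular $\vp\in\ell^2(\mathbb N_0)$.

Let $\cK=\ell^2(\mathbb N_0)\oplus\ell^2(\mathbb N_0)$, with elements $(a,b)$. Let $e_0\in\cK$ have $a_0=1$ and all other entries zero. For a bounded real sequence $\mu$ define, with $b_{-1}=0$,
\[
(D_\mu a)_n=a_{n+1}-e^{-\mu_n}a_n,\qquad(D_\mu^*b)_n=b_{n-1}-e^{-\mu_n}b_n,\qquad K_\mu(a,b)=(iD_\mu^*b,-iD_\mu a).
\]
This is a discrete Dirac operator with mass $\mu$. We can write $K_\mu=J+J^*+Q_\mu$, where $J(a,b)=(i(b_{n-1})_n,0)$ raises $n$ by one and $Q_\mu$ does not change $n$. The recursions show that $\ker D_\mu^*=0$ for every $\mu$, that $\ker D_{-M}=0$ and that $\ker D_m=\C\vp$. Hence $\ker K_{-M}=0$, and $\ker K_m$ is spanned by the unit vector $u=(\vp,0)/\|\vp\|$.

\paragraph{The chain.}
The single-site space is $(\C\oplus(\cK\otimes\C^2))\otimes\C^2$. The first factor is either empty or holds a \emph{probe}, which has an internal state in $\cK$ and a flag $s\in\{0,1\}$. The second factor is either empty or holds a \emph{mirror}. The interaction consists of the following terms, for each $z\in\Z$.
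\begin{enumerate}
\item $E_0$ times the number of particles at $z$.
\item $Q_m$ acting on a probe at $z$ with flag $0$, and $Q_{-M}$ acting on a probe at $z$ with flag $1$.
\item The operator that moves a probe from $z$ to $z+1$, applies $J-1$ to its internal state, and reverses its flag if there is a mirror at $z$; plus the adjoint.
\item The operator that moves a mirror from $z$ to $z+1$ with amplitude $-1$, and reverses the flag of the probe at $z+1$ if there is one; plus the adjoint.
\end{enumerate}
A move gives zero if the particle is absent, or if the target site holds a particle of the same kind. The vector $\Om$ is the empty configuration.

Let $\mathsf N$ be the total number of particles. The terms 2--4 are bounded, commute with $\mathsf N$, and vanish when their support is empty. Hence
\begin{equation}\label{sectors}
(E_0-C_0)\mathsf N\le H\le(E_0+C_0)\mathsf N,
\end{equation}
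with $C_0$ independent of $E_0$. We fix $E_0>3C_0+4$.

For a probe at the site $z$ with internal index $n$ we use the coordinate $x=z-n$. The term $-1$ in 3 then raises $x$, and the term $J$ leaves $x$ fixed. So for a single probe with flag $0$ or $1$, the Hamiltonian on $\ell^2(\Z)\otimes\cK$ is $\Si(p)+K_m$ or $\Si(p)+K_{-M}$, respectively. For a single mirror it is $\Si(p)$.

For one probe at $z$ and one mirror at $y$, the moves 3 and 4 reverse the flag exactly when $1(z>y)$ changes. So the subspace on which $s=1(z>y)$ is invariant. We identify it with $\ell^2(\Z^2)\otimes\cK$ by means of the coordinates $(x,y)$, and put $r=y-x$. On this subspace
\begin{equation}\label{twobody}
H=\Si(p_x)+\Si(p_y)+K_{\mu^{(r)}},\qquad
\mu^{(r)}_n=\begin{cases}m_n,&n\le r,\\-M_n,&n>r.\end{cases}
\end{equation}

\paragraph{The cavity mode.}
For functions of $r\in\Z$ put $\nabla w(r)=w(r+1)-w(r)$ and $\nabla^2w(r)=\nabla w(r)-\nabla w(r-1)$. The following lemma is proved in Appendix~\ref{appendix}.

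\begin{lemma}\label{cavity}
For $t\ge t_0$ and integers $r$ with $\frac1{12}\le r/t\le\frac13$, there are vectors $w(t,r)\in\cK$, smooth in $t$, and numbers $c(t,r)\asymp\ve(t)/t$ such that, uniformly in $r$,
\begin{gather}
\|w\|\le C,\qquad\|\nabla w\|\le Ct^{-5/6},\qquad\|\nabla^2w\|\le Ct^{-7/6},\label{w1}\\
\Big\|\Big(\partial_t+\frac rt\nabla+iK_{\mu^{(r)}}\Big)w-c(t,r)e_0\Big\|\le\varrho(t),\qquad\int_{t_0}^\infty\varrho(t)\,dt<\infty .\label{w2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{counter}]
(a), (b) By \eqref{sectors}, the empty state is a ground state with gap larger than $4$. The energies in $\fh-\fh$ are at most $4$, so $\fh$ is pseudo-relativistic. It is regular because $\Si''=2\cos p$. Again by \eqref{sectors}, states with two or more particles lie above the whole one-particle spectrum. Therefore $\cH_\fh$ is spanned by the one-mirror states and the probe states $g\otimes u$ with flag $0$.

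(c) Fix $\wh f\in C_c^\infty(0,\infty)$ equal to one on the one-particle spectrum. Let $A'_0$ create a mirror at the origin. For finitely supported $\zeta\in\cK$, let $A_{\zeta,0}$ be the local operator that creates a probe with $x=0$, flag $0$ and internal state $\zeta$. Then $A'=\tau_f(A'_0)$ and $A_\zeta=\tau_f(A_{\zeta,0})$ are creation operators, and they act on $\Om$ as $A'_0$ and $A_{\zeta,0}$ do.

The data $(A',g)$ give $\phi\in\cH_\fh$. The data $(A_{e_0},g)$ give $\phi=g\otimes e_0$ and $\psi=\lan u,e_0\ran\,g\otimes u$, where $\lan u,e_0\ran>0$. These vectors $\psi$ and the one-mirror states are total in $\cH_\fh$. It remains to show that
\begin{equation}\label{Pi}
\|\Pi_le_0\|\le C\ve_l,\qquad\Pi_l=1(2^{-l-1}<|K_m|\le2^{-l}).
\end{equation}
Put $N=2^l$. Let $\chi_n$ equal $1$ for $n\le N$, equal $0$ for $n\ge2N$, and be linear in between. Then $(D_m\chi\vp)_n=(\chi_{n+1}-\chi_n)\vp_{n+1}$. By \eqref{zeromode}, $\|D_m\chi\vp\|\le C\ve_l/N$, and so $\|\Pi_l(\chi\vp,0)\|\le C\ve_l$. Next define
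\[
c_N=\Big(\sum_j\chi_j\vp_j^2\Big)^{-1}\le1,\qquad b_n=\frac{c_N}{\vp_{n+1}}\sum_{j>n}\chi_j\vp_j^2 .
\]
Since $e^{-m_n}=\vp_{n+1}/\vp_n$, we get $(D_m^*b,0)=c_N(\chi\vp,0)-e_0$. The sequence $b$ vanishes for $n\ge2N-1$. For $2^i\le n+1<2^{i+1}$ with $i\le l$, \eqref{zeromode} gives $b_n\le C2^{i/2}\ve_i(l-i+1)$. Moreover $\ve_i\le C2^{(l-i)/2}\ve_l$, because $\kappa_j\to0$. Therefore
\[
\|b\|^2\le C\sum_{i\le l}4^i\ve_i^2(l-i+1)^2\le CN^2\ve_l^2 .
\]
As $(D^*_mb,0)=-iK_m(0,b)$, we obtain $\|\Pi_l(D_m^*b,0)\|\le\|b\|/N\le C\ve_l$. This proves \eqref{Pi}.

(d) Choose normalized wave packets $g,g'$ with $V(g')-V(g)\subset(\frac18,\frac14)$, and put $G_t(x,y)=g_t(x)g'_t(y)$. Let $F=(g\otimes u)\vee g'$, where $g'$ is regarded as a one-mirror state. Then $\|F\|=1$. Suppose that there is a unit vector $\Psi$ satisfying \eqref{LSZ} in place of $W^\out F$. A wave operator would provide such a vector. By Theorem~\ref{fock}(b), so would the limit \eqref{out} for the data $(A_{e_0},g)$ and $(A',g')$, after normalization. We derive a contradiction in two steps.

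\emph{Step 1: $\Psi$ is asymptotically free.} Let $B^*_{1,t}$ and $B^*_{2,t}$ have data $(A_\zeta,g)$ and $(A',g')$. We claim that
\[
e^{-itH}B^*_{1,t}B^*_{2,t}\Om=A_\zeta(g_t)A'(g'_t)\Om=G_t\otimes\zeta+o(1).
\]
By Lemma~\ref{packet}(a) and Corollary~\ref{bound}, we may restrict both wave packets to $O(t)$ sites in such a way that $y-x\ge t/10$ throughout. For such $x,y$, Lemma~\ref{cone}(b) gives
\[
\tau_x(A_\zeta)\tau_y(A')\Om=\tau_x(A_\zeta)\tau_y(A'_0)\Om=\tau_y(A'_0)\tau_x(A_{\zeta,0})\Om+O(t^{-\infty}).
\]
For large $t$ the last vector is the vector $|x,y\ran\otimes\zeta$ of the invariant subspace. This proves the claim.

Now \eqref{LSZ} gives $\lan G_t\otimes\zeta,e^{-itH}\Psi\ran\to\lan\zeta,u\ran$. Letting $\zeta$ approach $u$, we get $\lan G_t\otimes u,e^{-itH}\Psi\ran\to1$. Both vectors have norm one, so
\begin{equation}\label{free}
\|e^{-itH}\Psi-G_t\otimes u\|\to0 .
\end{equation}

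\emph{Step 2: the overlap with the cavity mode is unbounded.} Let $0\le\theta\le1$ be smooth, supported in $(\frac1{10},\frac3{10})$, and equal to one near $[\frac18,\frac14]$. Put $\tilde w(t,r)=\theta(r/t)w(t,r)$. Since $(\partial_t+\frac rt\nabla)\theta(r/t)=O(t^{-2})$, the function $\tilde w$ satisfies \eqref{w1} and \eqref{w2} for all $r$, with $c$ replaced by $\theta c$ and with $\varrho$ increased by $O(t^{-11/6})$. Define
\[
\Theta_t(x,y)=G_t(x,y)\,\tilde w(t,y-x).
\]
The norm of $\Theta_t$ is bounded in $t$.

We have $i\partial_tG_t=(\Si(p_x)+\Si(p_y))G_t$. Let $v_x$ be the velocity operator $2\sin p_x$, that is,
\[
(v_xG)(x,y)=-i\big(G(x+1,y)-G(x-1,y)\big),
\]
and define $v_y$ in the same way. In the hopping terms of \eqref{twobody}, write $\tilde w(r-1)-\tilde w(r)=-\nabla\tilde w(r)+\nabla^2\tilde w(r)$. This gives
\[
(\partial_t+iH)\Theta_t=G_t\,(\partial_t+iK_{\mu^{(r)}})\tilde w+\big((v_y-v_x)G_t\big)\nabla\tilde w+O\big(\sup_r\|\nabla^2\tilde w\|\big).
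\]
By \eqref{velocity}, $\|(v_y-v_x-r/t)G_t\|_2=O(1/t)$. Hence Lemma~\ref{cavity} yields
\[
(\partial_t+iH)\Theta_t=\theta(r/t)\,c(t,r)\,G_t\otimes e_0+R_t,\qquad\int_{t_0}^\infty\|R_t\|\,dt<\infty .
\]
Recall that $c\asymp\ve(t)/t$, and note that $\sum_{x,y}\theta(r/t)|G_t(x,y)|^2\to1$ by Lemma~\ref{packet}(a). Using \eqref{free}, we find $c_1>0$ such that, for large $t$,
\begin{align*}
\frac d{dt}\operatorname{Re}\lan\Theta_t,e^{-itH}\Psi\ran
&=\operatorname{Re}\lan(\partial_t+iH)\Theta_t,e^{-itH}\Psi\ran\\
&\ge\lan e_0,u\ran\sum_{x,y}\theta c\,|G_t|^2-o\Big(\frac{\ve(t)}t\Big)-\|R_t\|\ \ge\ c_1\frac{\ve(t)}t-\|R_t\| .
\end{align*}
The integral of $\ve(t)/t$ diverges because $\sum_l\ve_l=\infty$. This contradicts the boundedness of $\lan\Theta_t,e^{-itH}\Psi\ran$.
\end{proof}

\begin{remark}
Uncoupled parallel copies of the chain give an example in every dimension $d$. The proof is the same, with wave packets supported on a single copy. For $d>1$ the shell is pseudo-relativistic but not regular.
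\end{remark}

\section{Outlook}\label{outlook}

The main question left open concerns finite spins. In our example the probe keeps the unbounded index $n$ in its internal state while it moves at finite speed, and we do not know how to imitate this with finite dimensional sites. A proof that \eqref{dini} is superfluous for finite spins would have to use their finiteness.

It would also be interesting to know whether \eqref{dini} can be omitted for regular shells in higher dimensions, where one particle is unlikely to hit the tail of another. Finally, the example does not decide the relativistic question raised in \cite{Dy05}, since its product ground state has no Reeh--Schlieder property.

\appendix

\section{Proof of Lemma~\ref{cavity}}\label{appendix}

The ansatz below is a version, adapted to self-similar expansion, of the Jackiw--Rebbi zero mode \cite{JR} at a sign change of the mass.

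\paragraph{Definition of $w$.}
For $\xi\in[0,1)$ put
\[
\gamma=(1-\xi^2)^{-1/2},\qquad\alpha=\tfrac12\big((1-\xi)^{-1/2}-(1+\xi)^{-1/2}\big),\qquad\beta=\tfrac12\big((1-\xi)^{-1/2}+(1+\xi)^{-1/2}\big).
\]
Then $\beta(0)=1$, both $\alpha$ and $\beta'$ are $O(\xi)$, and $\gamma-1=O(\xi^2)$. Direct computation gives
\begin{equation}\label{ident}
\tfrac12\alpha+\xi\alpha'=\beta',\qquad\tfrac12\beta+\xi\beta'=\alpha',\qquad\xi\gamma\alpha=(\gamma-1)\beta,\qquad\xi\gamma\beta=(\gamma+1)\alpha .
\end{equation}
From now on $\xi=n/t$ and $\gamma_j=\gamma(j/t)$. We call $0\le n\le r$ the \emph{inner} region and $r<n\le t/2$ the \emph{outer} region. In the inner region $\mu$ denotes the whole sequence $m$, and in the outer region it denotes the whole sequence $-M$. Define
\[
\Lambda_n=\sum_{j=1}^n\mu_j\gamma_j,\qquad F_n=e^{\Lambda_n-\Lambda_r},\qquad f_n=t^{-1/2}F_n .
\]
Thus $F_r=1$, and $F_n/F_{n-1}=\exp(\mu^{(r)}_n\gamma_n)$ in both regions. Let $\chi$ be smooth, equal to $1$ on $[0,\frac25]$ and equal to $0$ on $[\frac12,\infty)$. We define $w=(a,b)$ by
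\[
(a_n,b_n)=\chi(\xi)\,f_n\,(\alpha(\xi),\beta(\xi)).
\]

Since $m_j\ge1/(2j)$, $\gamma_j\ge1$ and $M_j\ge t^{-2/3}$ for $1\le j\le t$, we have
\begin{equation}\label{fbound}
f_n\le Ct^{-1}(n+1)^{1/2}\quad\text{(inner)},\qquad f_n\le t^{-1/2}e^{-(n-r)t^{-2/3}}\quad\text{(outer)}.
\end{equation}
The $\ell^2$ norm of $f$ is therefore $O(1)$ in the inner region and $O(t^{-1/6})$ in the outer region. Near and beyond $n=2t/5$, both $f_n$ and $\partial_tf_n$ are $O(t^{-\infty})$. The cutoff $\chi$ thus affects each estimate below only by $O(t^{-\infty})$, and we omit it.

We put $c(t,r)=f_0$. Since $\sum_{j\le r}m_j(\gamma_j-1)=O(1)$, formula \eqref{zeromode} gives $c\asymp t^{-1/2}\vp_{r+1}\asymp\ve(t)/t$.

\paragraph{Differences in $r$.}
For every $n$,
\begin{equation}\label{nablaF}
\nabla F_n=F_n\big(e^{-\mu_{r+1}\gamma_{r+1}}-1\big).
\end{equation}
The bracket is $O(t^{-1})$ in the inner region and $O(t^{-2/3})$ in the outer region. Hence $\|\nabla w\|=O(t^{-5/6})$.

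In both regions $\mu_{r+1}\gamma_{r+1}-\mu_r\gamma_r=O(|\mu_r|/t)=O(\mu_r^2)$. For $n\ne r$ it follows that
\[
\nabla^2F_n=F_n\big(e^{-\mu_{r+1}\gamma_{r+1}}-2+e^{\mu_r\gamma_r}\big)=F_n\,O(\mu_r^2).
\]
Here $\mu_r^2=O(t^{-2})$ in the inner region and $\mu_r^2=O(t^{-4/3})$ in the outer region. At $n=r$ we have $\nabla^2F_n=O(t^{-2/3})$ and $f_r=t^{-1/2}$. Hence $\|\nabla^2w\|=O(t^{-2}+t^{-3/2}+t^{-7/6})$, which proves \eqref{w1}.

\paragraph{The transport term.}
Let $\mathcal D=\partial_t+\frac rt\nabla$ and $Y_n=t\partial_t\Lambda_n+n\mu_n\gamma_n$. By \eqref{nablaF},
\[
\mathcal DF_n=F_n\big(-\xi\mu_n\gamma_n+O(\eta_n)\big),\qquad\eta_n=|Y_n-Y_r|/t+\mu_r^2 .
\]
Together with \eqref{ident}, this gives
\begin{equation}\label{transport}
\begin{aligned}
\mathcal Da_n&=f_n\big(-\beta'/t-(\gamma-1)\mu_n\beta+O(\eta_n)\big),\\
\mathcal Db_n&=f_n\big(-\alpha'/t-(\gamma+1)\mu_n\alpha+O(\eta_n)\big).
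\end{aligned}
\end{equation}
We show that $\sup_r\|f\eta\|_2$ is bounded by an integrable function of $t$. We have
\[
Y_j-Y_{j-1}=j\mu_j\big(\gamma_j-\gamma_{j-1}-\gamma'(j/t)/t\big)+\big(j\mu_j-(j-1)\mu_{j-1}\big)\gamma_{j-1},
\]
and the first bracket is $O(t^{-2})$.

In the outer region $j\mu_j=-j^{1/3}$, so $|Y_n-Y_r|\le C(n-r)t^{-2/3}$. By \eqref{fbound}, this region contributes $O(t^{-7/6})$ to $\|f\eta\|_2$.

In the inner region $j\mu_j=k_j$ is non-increasing for $j\ge1$. So $|Y_n-Y_r|\le C(k_n-k_r+1/t)$ for $n\ge1$, and $|Y_0-Y_r|\le C$. Let $2^{L-1}\le t<2^L$. On the block $2^i\le n<2^{i+1}$, the norm of $f$ is at most $C2^{i-L}$, and $k_n-k_r\le\kappa_i-\kappa_L$. The inner region therefore contributes at most
\[
Ct^{-2}+Ct^{-1}\sum_{0\le i<L}2^{i-L}(\kappa_i-\kappa_L).
\]
This is integrable in $t$, because
\[
\sum_L\sum_{0\le i<L}2^{i-L}(\kappa_i-\kappa_L)=\sum_{j\ge1}2^{-j}\sum_{i\ge0}(\kappa_i-\kappa_{i+j})\le\kappa_0\sum_{j\ge1}j2^{-j}<\infty .
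\]

\paragraph{The Dirac term.}
Write $D=D_{\mu^{(r)}}$. From the ratios $F_n/F_{n-1}$ we get
\begin{align*}
(D^*b)_n&=f_n\big(\beta(\xi-1/t)\,e^{-\mu_n\gamma_n}-\beta(\xi)e^{-\mu_n}\big),&&n\ge1,\\
(Da)_n&=f_n\big(\alpha(\xi+1/t)\,e^{\mu^{(r)}_{n+1}\gamma_{n+1}}-\alpha(\xi)e^{-\mu_n}\big),&&n\ge0 .
\end{align*}
Expand to first order. Use that $\alpha,\beta'=O(\xi)$ and $\gamma-1=O(\xi^2)$, and that $m_{n+1}-m_n=O((n+1)^{-2})$. The result is
\begin{equation}\label{dirac}
\begin{aligned}
(D^*b)_n&=f_n\big(-\beta'/t-(\gamma-1)\mu_n\beta+O(\eta'_n)\big),&&n\ge1,\\
(Da)_n&=f_n\big(\alpha'/t+(\gamma+1)\mu_n\alpha+O(\eta'_n)\big),&&n\ge0,
\end{aligned}
\end{equation}
where $\eta'_n=t^{-1}(n+1)^{-1}$ for $n<r$, $\eta'_r=t^{-2/3}$, and $\eta'_n=t^{-4/3}$ for $n>r$. By \eqref{fbound},
\[
\|f\eta'\|_2=O\big(t^{-2}(\log t)^{1/2}+t^{-7/6}+t^{-3/2}\big).
\]

Finally, $(\mathcal D+iK_{\mu^{(r)}})w=(\mathcal Da-D^*b,\ \mathcal Db+Da)$. The leading terms of \eqref{transport} and \eqref{dirac} cancel in every entry except the first component at $n=0$. There $a_0=0$ identically and $(D^*b)_0=-b_0=-f_0$, so that entry equals $c(t,r)$. This proves \eqref{w2}. \qed

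\begin{thebibliography}{99}
\small
\bibitem{Arveson} W. Arveson, The harmonic analysis of automorphism groups, Proc. Sympos. Pure Math. 38, Part 1 (1982), 199--269.
\bibitem{BDN} S. Bachmann, W. Dybalski, P. Naaijkens, Lieb-Robinson bounds, Arveson spectrum and Haag-Ruelle scattering theory for gapped quantum spin systems, Ann. Henri Poincar\'e 17 (2016), 1737--1791; arXiv:1412.2970.
\bibitem{Bu77} D. Buchholz, Collision theory for massless bosons, Commun. Math. Phys. 52 (1977), 147--173.
\bibitem{Bu90} D. Buchholz, Harmonic analysis of local operators, Commun. Math. Phys. 129 (1990), 631--641.
\bibitem{BF} D. Buchholz, K. Fredenhagen, Locality and the structure of particle states, Commun. Math. Phys. 84 (1982), 1--54.
\bibitem{DH} P. Duch, A. Herdegen, Massless asymptotic fields and Haag-Ruelle theory, Lett. Math. Phys. 105 (2015); arXiv:1410.7665.
\bibitem{Duell} M. Duell, Strengthened Reeh-Schlieder property and scattering in quantum field theories without mass gaps, Commun. Math. Phys. 352 (2017); arXiv:1603.07512.
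\bibitem{Dy05} W. Dybalski, Haag-Ruelle scattering theory in presence of massless particles, Lett. Math. Phys. 72 (2005), 27--38; arXiv:hep-th/0412226.
\bibitem{Dy18} W. Dybalski, Asymptotic observables in gapped quantum spin systems, Commun. Math. Phys. 357 (2018); arXiv:1608.08750.
\bibitem{GS} G. M. Graf, D. Schenker, 2-magnon scattering in the Heisenberg model, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67 (1997), 91--107.
\bibitem{Ha58} R. Haag, Quantum field theories with composite particles and asymptotic conditions, Phys. Rev. 112 (1958), 669--673.
\bibitem{Hepp} K. Hepp, Scattering theory in the Heisenberg ferromagnet, Phys. Rev. B 5 (1972), 95--97.
\bibitem{Herbst} I. Herbst, One-particle operators and local internal symmetries, J. Math. Phys. 12 (1971), 2480--2490.
\bibitem{Herdegen} A. Herdegen, Infraparticle problem, asymptotic fields and Haag-Ruelle theory, Ann. Henri Poincar\'e 15 (2014); arXiv:1210.1731.
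\bibitem{JR} R. Jackiw, C. Rebbi, Solitons with fermion number $1/2$, Phys. Rev. D 13 (1976), 3398--3409.
\bibitem{Kr} J. Kruse, Mourre theory and asymptotic observables in local relativistic quantum field theory, arXiv:2311.18680.
\bibitem{LR} E. H. Lieb, D. W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. 28 (1972), 251--257.
\bibitem{NOS} B. Nachtergaele, Y. Ogata, R. Sims, Propagation of correlations in quantum lattice systems, J. Stat. Phys. 124 (2006), 1--13; arXiv:math-ph/0603064.
\bibitem{NSY} B. Nachtergaele, R. Sims, A. Young, Quasi-locality bounds for quantum lattice systems. I, J. Math. Phys. 60 (2019), 061101.
\bibitem{Ru62} D. Ruelle, On the asymptotic condition in quantum field theory, Helv. Phys. Acta 35 (1962), 147--163.
\end{thebibliography}

\end{document}
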